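\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sp}{\mathbf{S}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Db}{\mathbf{D}^b}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ShP}{\boldsymbol{\mathcal{P}}_{\R}}
\newcommand{\ShPH}{\boldsymbol{\mathcal{PH}}_{\R}}

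\begin{document}

\title[The singly exponential bound for constructible sheaves]
{A short proof of the singly exponential bound for constructible sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14P10, 14P25; Secondary 68W30}
\keywords{constructible sheaves, polynomial hierarchy, Betti numbers,
quantifier elimination}

\begin{abstract}
In this paper we give a short proof of Basu's theorem that the constructible
sheaves in the sheaf-theoretic polynomial hierarchy over $\R$ have singly
exponential topological complexity. We reduce the problem to local systems on
compact real algebraic sets. There the direct image is controlled by the degree
of one explicit determinant, and its stalks are bounded by Morse theory. The same
argument gives Basu's sheaf-theoretic quantifier elimination theorem. The
eliminating polynomials are coefficients of determinants, and the bounds on their
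number and degrees do not depend on the dimension of the base.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The question whether $\mathbf{P}_\R=\mathbf{NP}_\R$ in the model of Blum, Shub and
Smale \cite{BSS} asks how much harder a semi-algebraic set can become under
projection. Topologically the loss is limited: the Betti numbers of a language in
the real polynomial hierarchy grow at most singly exponentially. Basu \cite{Basu}
replaced sets by constructible sheaves and quantifiers by derived direct images,
and obtained a hierarchy $\ShPH$ of sequences of sheaves. He proved that the total
dimension of the hypercohomology of such a sequence also grows at most singly
exponentially \cite[Theorem 4.5]{Basu}. His proof contains a singly exponential
bound for the direct image functor \cite[Theorem 4.21]{Basu}, which plays the role
of quantifier elimination. Our aim is to prove both results by a short and direct
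argument (Theorems \ref{thm:main}, \ref{thm:image} and \ref{thm:algorithm}).

\subsection{Earlier work}
The only earlier proof known to us is the one in \cite{Basu}. It first makes the
cohomology sheaves constant on the pieces of a partition, using the singly
exponential algorithm for covering by contractible sets \cite[Chapter 16]{BPR}. It
then replaces the pieces by a closed cover in general position, with three
infinitesimals for each polynomial, and analyzes all intersections of members of
the cover. The fibers are compared by the method of Basu and Vorobjov \cite{BV},
which rests on Thom's isotopy lemma. The estimate is assembled from spectral
sequences and from bounds on the Betti numbers of general semi-algebraic sets.

Two related developments have different aims. Basu and Patel \cite{BP} bound
partitions attached to constructible sheaves, with constants depending on a fixed
definable family. Sawin, Forey, Fres\'an and Kowalski \cite{SFFK} give a
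quantitative theory of $\ell$-adic sheaves.

\subsection{The present proof}
We use none of the tools just listed. Local systems are never trivialized, no
cover is constructed, and there are two auxiliary parameters, whatever the number
of polynomials. There are three steps.
\begin{enumerate}
\item Let $\cL$ be a local system on a family of compact algebraic sets $\{f=0\}$,
with $f\ge 0$. Thicken the fibers to $\{\frac1k\sum_i y_i^D+tf\le 1\}$ for large
$t$. These sets are smooth wherever a determinant $\Delta(x,t)$ is non-zero, and
$\Delta(x,0)=1$. It follows that the direct image of $\cL$ is locally constant
wherever $\deg_t\Delta(x,t)$ is constant.
\item The compactly supported cohomology of a set $\{A=0,\ G>0\}$ is a direct
summand of the cohomology of the compact algebraic set $\{A=0,\ u(1-w^2)G=1\}$, for
large $u$.
\item Filter the space by the \emph{number} of defining polynomials that do not
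vanish. Each layer has the form $\{A=0,\ G>0\}$, and the cohomology sheaves are
local systems on it.
\end{enumerate}

Several ingredients are classical. Thickening an algebraic set and then applying
Morse theory, B\'ezout's theorem and continuity of cohomology is Milnor's method
\cite{Milnor}. Deforming by large powers of the variables, and finding critical
values as eigenvalues, are standard in elimination theory
\cite{GV,Canny,Renegar,BPR}. Additivity of cohomology with compact supports (or,
dually, of Borel--Moore homology) is used for Betti number bounds in \cite{MMP}.
Taking coefficients with respect to the deformation parameters is done in
\cite[Proposition 4.20]{Basu}. Our contribution is the reduction in steps (2) and
(3), which lets Milnor's argument, run in families, prove the whole theorem.

Section \ref{sec:background} lists the textbook facts that we use and recalls the
hierarchy. Section \ref{sec:bounds} contains the theorems and their proofs, and
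Section \ref{sec:conclusion} some closing remarks.

\section{Sheaves and their complexity classes}\label{sec:background}

\subsection{Background from sheaf theory and topology}
All spaces are locally closed subsets of Euclidean spaces. Sheaves are sheaves of
$\Q$-vector spaces, and $\Db(Z)$ is their bounded derived category. A \emph{local
system} is a locally constant sheaf with finite dimensional stalks. We often denote
a pull-back of a sheaf by the same letter as the sheaf. For a subset $E$ of a space
lying over $B$, we write $E_x$ for its fiber over $x\in B$.

We use the following standard facts. Here $p:Z\to B$ is a continuous map.
\begin{enumerate}
\item[(F1)] The functor $Rp_!$ commutes with base change. In particular
$(R^qp_!\cF)_x=\HH^q_c(Z_x,\cF)$. If $p$ is proper, then $Rp_!=Rp_*$. For a closed
set $Z'\subset Z$ there is a distinguished triangle
\[
Rp_!(\cF|_{Z\setminus Z'})\to Rp_!\cF\to Rp_!(\cF|_{Z'})\xrightarrow{+1}.
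\]
See \cite[\S\S2.5--2.6]{KS}.

\item[(F2)] The functors $\HH^q_c(Z,\cdot)$ commute with filtered direct limits of
sheaves \cite[II.4.12]{Godement}.

\item[(F3)] Local systems are closed under kernels, cokernels and extensions, and
hence under direct summands. (Locally, a morphism is a constant matrix and an
extension splits.) Thus a morphism of local systems on a connected space is an
isomorphism if it is so on one stalk.

\item[(F4)] A semi-algebraic set has a basis of contractible open sets, and a
compact one is a retract of a neighborhood in the ambient space. Both statements
follow from triangulability \cite[Chapter 9]{BCR}.

\item[(F5)] (Ehresmann.) A proper submersion from a manifold with boundary, whose
restriction to the boundary is also a submersion, is a fiber bundle
\cite[\S3]{Lamotke}. The higher direct images of a local system under a bundle of
compact manifolds with boundary, over a semi-algebraic base, are local systems.
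(Over a small contractible open set the local system is pulled back from the
fiber, and (F1) applies.)

\item[(F6)] (Morse.) Let $g$ be smooth on $\R^k$, with $1$ a regular value and
$M=\{g\le1\}$ compact. If $g$ has at most $N$ critical points in $M$, all
non-degenerate, then $M$ has the homotopy type of a CW complex with at most $N$
cells \cite[\S3]{MorseTheory}. By cellular cochains,
$\sum_q\dim\HH^q(M,\cL)\le Nr$ for every local system $\cL$ whose stalks have
dimension at most $r$.

\item[(F7)] (B\'ezout.) A system of $k$ polynomial equations of degree at most $e$
in $k$ variables has at most $e^k$ non-degenerate solutions \cite[\S11.5]{BCR}.
\end{enumerate}

\begin{definition}[Adapted complexes, rank, topological complexity]
Let $Z\subset\R^n$ be locally closed and semi-algebraic, and let $\cP$ be a finite
family of polynomials on $\R^n$. A \emph{sign cell} of $\cP$ is a non-empty subset
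of $Z$ obtained by prescribing the sign ($0$, $1$ or $-1$) of each member of $\cP$.
We say that $\cF\in\Db(Z)$ is \emph{adapted} to $\cP$ if every cohomology sheaf
$\cH^q(\cF)$ is a local system on every sign cell. We put
\[
\rk\cF=\sup_{z\in Z}\sum_q\dim\cH^q(\cF)_z,\qquad
b(\cF)=\sum_q\dim\mathbb{H}^q(Z,\cF),
\]
and call $b(\cF)$ the \emph{topological complexity} of $\cF$.
\end{definition}

The connected components of a sign cell are open in it. So adaptedness says that
the partition of $Z$ into these components is subordinate to $\cF$ in the
terminology of \cite{Basu}.

\subsection{The classes $\ShP$ and $\ShPH$}
We recall the definitions from \cite[\S3]{Basu}. The unit sphere in $\R^{m+1}$ is
denoted by $\Sp^m$.

\begin{definition}[The class $\ShP$]\label{def:P}
Let $m(n)$ be a polynomial. A sequence of constructible complexes
$\cF_n\in\Db(\Sp^{m(n)})$ is in $\ShP$ if, for some polynomial $m_1(n)$:
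\begin{enumerate}
\item there is a partition $(S_{n,i})_{i\in I_n}$ of $\Sp^{m(n)}$ into
$2^{m_1(n)}$ locally closed semi-algebraic sets, on each of which all
$\cH^q(\cF_n)$ are locally constant;
\item the stalks of $\cH^q(\cF_n)$ have dimension at most $2^{m_1(n)}$, and they
vanish for $|q|>m_1(n)$;
\item given $x$, a Blum--Shub--Smale machine computes in time polynomial in $n$
the index $i$ with $x\in S_{n,i}$ and the Poincar\'e polynomial of $(\cF_n)_x$.
\end{enumerate}
\end{definition}

\begin{definition}[The class $\ShPH$]
The class $\ShPH$ consists of the sequences obtained from sequences in $\ShP$ by a
finite number, independent of $n$, of the following operations: direct sums,
tensor products, truncations, shifts, and the functors $\pi_n^{-1}$ and
$R\pi_{n,*}$. Here $\pi_n:\Sp^{m_0(n)}\times\Sp^{m(n)}\to\Sp^{m(n)}$ is the
projection, and $m_0,m$ are polynomials.
\end{definition}

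The levels of the hierarchy count nested direct images, and we will not need them.
Shifts are not listed in the definition in \cite{Basu}, but are used there, so we
allow them.

\begin{remark}\label{rem:spheres}
In \cite{Basu} a product of spheres is regarded as a subset of a larger sphere, by
one-point compactification of the ambient space. The norm is constant on the
product, so inverse stereographic projection restricts to an affine embedding. Its
image is cut out by boundedly many equations of degree at most $2$. Hence
restriction to the product, or extension by zero from it, changes a family to
which a complex is adapted only by an affine substitution and the addition of
these equations. This affects none of the estimates in the proof of Theorem
\ref{thm:main}.
\end{remark}

\section{Singly exponential bounds}\label{sec:bounds}

\subsection{Topological complexity and direct images}
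The main theorem is the following.

\begin{theorem}[{\cite[Theorem 4.5]{Basu}}]\label{thm:main}
For every sequence $(\cF_n)_{n>0}$ in $\ShPH$ there is a polynomial $q$ such that
$b(\cF_n)\le 2^{q(n)}$ for all $n$.
\end{theorem}

It will follow from a bound for a single direct image.

\begin{theorem}\label{thm:image}
Let $B\subset\R^n$ be a locally closed semi-algebraic set, and let
$\pi:\Sp^m\times B\to B$ be the projection. Let
$\cQ\subset\R[Y_0,\dots,Y_m,X_1,\dots,X_n]$ consist of $s\ge1$ polynomials of
degree at most $d$, where $d\ge1$. Put
\[
K=(4sd+8)^{m+3}.
\]
There is a family $\cP\subset\R[X_1,\dots,X_n]$ of at most $K^3$ polynomials of
degree at most $K^2$ with the following property. If $\cF\in\Db(\Sp^m\times B)$ is
adapted to $\cQ$, then $R\pi_*\cF$ is adapted to $\cP$ and
\[
\rk R\pi_*\cF\le K\rk\cF .
\]
\end{theorem}

We begin with two lemmas. The first is used to pass to the limit in each of our
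two parameters.

\begin{lemma}[Monotone families]\label{lem:monotone}
Let $\cL$ be a sheaf on $Z$, let $I=[a,\infty)$, and let $E\subset Z\times I$ have
slices $E_t\subset Z$. Assume that either
\begin{enumerate}
\item[(i)] $E$ is open, the $E_t$ increase, and $E_\infty=\bigcup_tE_t$; or
\item[(ii)] $E$ is closed, the $E_t$ decrease, and $E_\infty=\bigcap_tE_t$.
\end{enumerate}
Let $p$ be the projection to $I$. If $R^qp_!(\cL|_E)$ is a local system, then the
natural map $\HH^q_c(E_a,\cL)\to\HH^q_c(E_\infty,\cL)$ is an isomorphism.
\end{lemma}

\begin{proof}
In case (i), $E_a\times I$ is open in $E$. In case (ii), $E$ is closed in
$E_a\times I$. In both cases we get a morphism
\[
R^qp_!(\cL|_{E_a\times I})\to R^qp_!(\cL|_E).
\]
By (F1) its source is constant, and its stalk at $t$ is the natural map
$\HH^q_c(E_a,\cL)\to\HH^q_c(E_t,\cL)$. This is the identity for $t=a$, so it is an
isomorphism for every $t$ by (F3). Write $\cL_{E_t}$ for $\cL|_{E_t}$ extended by
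zero to $Z$. In both cases $\cL_{E_\infty}=\varinjlim_t\cL_{E_t}$, as one sees on
stalks. Now apply (F2).
\end{proof}

\begin{notation}\label{not:h}
Let $Y=(Y_1,\dots,Y_k)$ with $k\ge1$, and let $X$ be a further tuple of variables.
Given $f\in\R[Y,X]$ and an even integer $D\ge2$ with $D>\deg f$, we put
\[
h(Y,X,T)=\frac1k\sum_{i=1}^kY_i^D+Tf(Y,X),\qquad N=(D-1)^k,\qquad
\delta=(k+1)DN .
\]
\end{notation}

\begin{lemma}[The determinant]\label{lem:det}
There is a polynomial $\Delta\in\R[X,T]$ of degree at most $\delta$, with
$\Delta(X,0)=1$, such that $1$ is a regular value of $h(\cdot,x,t)$ whenever
$\Delta(x,t)\ne0$.
\end{lemma}

\begin{proof}
Modulo the ideal generated by the $\partial h/\partial Y_i$ we have
\begin{equation}\label{eq:rule}
Y_i^{D-1}\equiv-\frac kD\,T\,\frac{\partial f}{\partial Y_i}.
\end{equation}
Replacing the left side by the right side in a monomial lowers its degree in $Y$,
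does not raise its total degree, and introduces a factor $T$. Repeating this as
long as possible gives congruences
\[
hY^\alpha\equiv\sum_\beta M_{\alpha\beta}(X,T)\,Y^\beta,\qquad
\alpha,\beta\in\{0,\dots,D-2\}^k .
\]
The entries of the $N\times N$ matrix $M$ have degree at most
$D+k(D-2)\le(k+1)D$. They are divisible by $T$, because each monomial of
$hY^\alpha$ either contains $T$ or undergoes a replacement. Put
\[
\Delta=\det(\mathrm{Id}-M).
\]
Then $\deg\Delta\le\delta$ and $\Delta(X,0)=1$. If $y$ is a critical point of
$h(\cdot,x,t)$ with value $1$, then the vector $(y^\beta)_\beta$ is fixed by
$M(x,t)$. This vector is non-zero since $y^0=1$, so $\Delta(x,t)=0$.
\end{proof}

The next proposition is the geometric part of the proof.

\begin{proposition}[Compact algebraic families]\label{prop:compact}
With the notation above, suppose that $f\ge0$ everywhere. Let $B\subset\R^n$ be a
locally closed semi-algebraic set on which $\deg_T\Delta(x,T)$ is constant.
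Suppose that
\[
V=\{(y,x)\in\R^k\times B\mid f(y,x)=0\}
\]
is contained in $[-1,1]^k\times B$, and let $p:V\to B$ be the projection. Then for
every local system $\cL$ on $V$, the sheaves $R^qp_*\cL$ are local systems and
$\rk Rp_*\cL\le N\rk\cL$.
\end{proposition}

\begin{proof}
The assertions are local on $B$, so by (F1) we may assume that $B$ is compact. The
sets
\[
E_t=\{(y,x)\in\R^k\times B\mid h(y,x,t)\le1\},\qquad t\ge0,
\]
are compact and decreasing, and their intersection is $V$. By (F4), pulling back
along a retraction extends $\cL$ to a local system of the same rank on a
neighborhood of $V$. Choose $a\ge 0$ so large that $E_a$ lies in this neighborhood
and
\begin{equation}\label{eq:nonzero}
\Delta(x,t)\ne0\qquad\text{for all }(x,t)\in B\times[a,\infty).
\end{equation}
This is possible because the leading coefficient of $\Delta(x,\cdot)$ does not
vanish on the compact set $B$, so that the roots are uniformly bounded.

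Over the open set $\{\Delta\ne0\}\subset\R^n\times\R$, the set $\{h\le1\}$ is a
manifold with boundary. By Lemma \ref{lem:det} its projection to $\{\Delta\ne0\}$
is a submersion, also on the boundary. The projection is proper because $D$ is
even and exceeds $\deg f$. By (F5) it is a fiber bundle. Restricting it to
$B\times[a,\infty)$, we see that the higher direct images of $\cL$ are local
systems there, with stalks $\HH^q((E_t)_x,\cL)$.

Lemma \ref{lem:monotone}(ii), applied over $\{x\}\times[a,\infty)$ with
$Z=(E_a)_x$, shows that restriction gives an isomorphism
\begin{equation}\label{eq:iso}
\HH^q((E_a)_x,\cL)\xrightarrow{\ \sim\ }\HH^q(V_x,\cL)\qquad(x\in B).
\end{equation}
So the restriction morphism $R^qp_*(\cL|_{E_a})\to R^qp_*(\cL|_V)$ is an
isomorphism on all stalks. Its source is a local system, which proves the first
assertion.

For the second, fix $x$ and put $g=h(\cdot,x,a)$, so that $(E_a)_x=\{g\le1\}$. Let
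$\varphi$ be a smooth function with compact support in $\{g<1\}$, equal to $1$
near the critical points of $g$ in $\{g\le1\}$. For a small linear form $\ell$ we
have $\{g+\varphi\ell\le1\}=\{g\le1\}$, and the critical points of $g+\varphi\ell$
in this set lie in the interior of $\{\varphi=1\}$. They therefore solve
$\nabla g=-\nabla\ell$. For generic $\ell$ they are non-degenerate by Sard's
theorem, and there are at most $(D-1)^k=N$ of them by (F7). Now (F6) and
\eqref{eq:iso} give the bound.
\end{proof}

\begin{example}
Take $k=1$, $f=(Y^2-X)^2$ and $D=6$, with $x\in[-1,1]$. The leading term of
$\Delta$ in $T$ is $-(4/27)^2X^2(1-X^3)^2\,T^7$. The degree drops at $x=0$, where
the two points of the fiber merge and disappear. It also drops at $x=1$, where
they reach the boundary of $[-1,1]$.
\end{example}

We now allow one inequality.

\begin{proposition}[One equation and one inequality]\label{prop:basic}
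Let $B$ and $\pi$ be as in Theorem \ref{thm:image}. Let
$A,G\in\R[Y_0,\dots,Y_m,X]$ be everywhere non-negative and of degree at most $e$,
and let
\[
S=\{(y,x)\in\Sp^m\times B\mid A(y,x)=0,\ G(y,x)>0\}.
\]
Define $N$ and $\delta$ as in Notation \ref{not:h}, with $k=m+2$ and $D=2e+8$.
There is a family $\cP_{A,G}\subset\R[X]$ of at most $(\delta+1)^2$ polynomials of
degree at most $\delta$ such that, for every local system $\cL$ on $S$, the complex
$R\pi_!\cL$ is adapted to $\cP_{A,G}$ and $\rk R\pi_!\cL\le N\rk\cL$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:det} to
\[
f=(|Y|^2-1)^2+A+\bigl(U(1-W^2)G-1\bigr)^2,
\]
with the $k$ fiber variables $(Y,W)$ and the parameters $(X,U)$. This is allowed
since $\deg f\le2e+6<D$. Write
\[
\Delta(X,U,T)=\sum_{i,j}c_{ij}(X)\,T^iU^j,
\]
and let $\cP_{A,G}$ be the family of the $c_{ij}$.

Each point of a sign cell of $\cP_{A,G}$ has a compact semi-algebraic neighborhood
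in the cell. So it suffices to prove both assertions over a non-empty compact
semi-algebraic subset $C$ of a sign cell. Each $c_{ij}$ vanishes either everywhere
or nowhere on $C$, and $c_{00}=1$. Let $(i,j)$ be lexicographically largest such
that $c_{ij}$ does not vanish on $C$. For $x\in C$, the coefficient of $T^i$ in
$\Delta$ is a polynomial in $U$ with leading coefficient $c_{ij}(x)$. By
compactness there is $u_0>0$ such that
\[
\deg_T\Delta(x,u,T)=i\qquad\text{for all }(x,u)\in C'=C\times[u_0,\infty).
\]

The zero set of $f$ over $C'$ is
\[
V=\{(y,w,x,u)\mid (x,u)\in C',\ (y,x)\in S,\ u(1-w^2)G(y,x)=1\}.
\]
On $V$ we have $|y|=1$ and $|w|<1$. Pull $\cL$ back to $V$, and let $p:V\to C'$ be
the projection. By Proposition \ref{prop:compact}, the $R^qp_*\cL$ are local
systems and $\rk Rp_*\cL\le N\rk\cL$.

Let $V_-=V\cap\{w\le0\}$ and $V_+=V\cap\{w>0\}$. The map $w\mapsto-|w|$ retracts
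$V$ onto $V_-$ and commutes with the projections to $C'$ and to $S$. Hence
$R^qp_*\cL\to R^qp_*(\cL|_{V_-})$ is split surjective for every $q$. By the
triangle in (F1), its kernel is
\[
\cG^q=R^qp_!(\cL|_{V_+}).
\]
Thus $\cG^q$ is a direct summand of $R^qp_*\cL$. It is a local system by (F3), and
$\sum_q\dim\cG^q_{(x,u)}\le N\rk\cL$ for all $(x,u)\in C'$.

Forgetting $w$ is a homeomorphism from $V_+$ onto
\[
\{(y,x,u)\mid (x,u)\in C',\ (y,x)\in S,\ uG(y,x)>1\}.
\]
For fixed $x$, the open sets $S_x\cap\{uG>1\}$ increase with $u$ and exhaust
$S_x$. By Lemma \ref{lem:monotone}(i), the natural morphism
\[
\cG^q|_{C\times\{u_0\}}=R^q\pi_!(\cL|_{S\cap\{u_0G>1\}})|_C\longrightarrow
(R^q\pi_!\cL)|_C
\]
is an isomorphism on all stalks. Both assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:image}]
Let $\cQ=\{Q_1,\dots,Q_s\}$. Let $\sigma_j$ be the $j$-th elementary symmetric
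polynomial in $Q_1^2,\dots,Q_s^2$, with $\sigma_0=1$ and $\sigma_{s+1}=0$. Each
$\sigma_j$ is non-negative and has degree at most $2sd$. The closed set
$Z_j=\{\sigma_{j+1}=0\}\subset\Sp^m\times B$ consists of the points where at most
$j$ of the $Q_i$ are non-zero. Thus
\[
\emptyset=Z_{-1}\subset Z_0\subset\dots\subset Z_s=\Sp^m\times B,\qquad
S_j:=Z_j\setminus Z_{j-1}=\{\sigma_{j+1}=0,\ \sigma_j>0\}.
\]
The signs of the $Q_i$ are locally constant on $S_j$. Indeed, the $j$ non-zero
signs at a point persist nearby, and then the other $Q_i$ must vanish at nearby
points of $S_j$. Therefore
\[
\cL_j=\bigoplus_q\cH^q(\cF)|_{S_j}
\]
is a local system on $S_j$, of rank at most $\rk\cF$.

Apply Proposition \ref{prop:basic} to each $S_j$ with $e=2sd$, so that $k=m+2$,
$D=4sd+8$ and $K=D^{k+1}$. Put
$\cP=\bigcup_{j=0}^s\cP_{\sigma_{j+1},\sigma_j}$. The triangles of (F1) for the
filtration $(Z_j)$, together with the truncation triangles of $\cF|_{S_j}$, express
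$R\pi_*\cF$ as an iterated extension of the complexes
\[
R\pi_!\bigl(\cH^q(\cF)|_{S_j}\bigr)[-q],
\]
each occurring once. Up to shift, these are the summands of the $R\pi_!\cL_j$, so
they are adapted to $\cP$. By the long exact cohomology sequence and (F3),
adaptedness is preserved by extensions, and the total dimension of a stalk is
subadditive. Hence $R\pi_*\cF$ is adapted to $\cP$, and
\[
\rk R\pi_*\cF\le\sum_{j=0}^s\rk R\pi_!\cL_j\le(s+1)N\rk\cF\le K\rk\cF .
\]
Finally, $\delta+1\le(k+2)K$ and $(s+1)(k+2)^2\le D^{k+1}=K$. So $\cP$ has at most
$(s+1)(\delta+1)^2\le K^3$ members, each of degree at most $\delta\le K^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Call a sequence $(\cF_n)$ \emph{moderate} if there is a polynomial $q$ such that
$\rk\cF_n\le2^{q(n)}$ and $\cF_n$ is adapted to a family of at most $2^{q(n)}$
polynomials of degree at most $2^{q(n)}$.

Sequences in $\ShP$ are moderate. The rank bound follows from Definition
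\ref{def:P}(2). Unroll the machine of Definition \ref{def:P}(3), with running time
$t=n^{O(1)}$, into a computation tree with $2^{O(t)}$ nodes. Each value computed
along a path is a quotient of polynomials of degree $2^{O(t)}$, whose denominator
is non-zero at the inputs following that path. Take the family of the numerators
and denominators of all tested values. The points of a sign cell all follow the
same path, so the computed index is a continuous function on the cell. It takes
finitely many values, so each connected component of the cell lies in one
$S_{n,i}$. Thus $\cF_n$ is adapted to this family.

Each operation defining $\ShPH$ preserves moderate sequences. For truncations,
shifts and pull-backs, we keep the same polynomials and the rank does not increase.
For direct sums and tensor products, we take the union of the two families. The
rank is then at most the sum or the product of the ranks, since
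$\cH^q(\cF\otimes\cG)=\bigoplus_{i+j=q}\cH^i(\cF)\otimes\cH^j(\cG)$ over a field.
For direct images we use Theorem \ref{thm:image}: if $s,d\le2^{q(n)}$ and $m$ is
polynomial in $n$, then $K\le2^{n^{O(1)}}$.

So every sequence $(\cF_n)$ in $\ShPH$ is moderate. One more application of Theorem
\ref{thm:image}, with $B$ a point, gives
$b(\cF_n)=\rk R\pi_*\cF_n\le2^{n^{O(1)}}$.
\end{proof}

\subsection{Computing the eliminating family}
The construction above is explicit, and it also gives the algorithmic part of
\cite[Theorem 4.21]{Basu}. Complexity counts arithmetic operations and comparisons
in $\R$.

\begin{theorem}\label{thm:algorithm}
The family $\cP$ of Theorem \ref{thm:image} can be computed from $\cQ$ with
complexity $K^{O(m+n+1)}$. If $B$ is the unit sphere in $\R^n$ and $s,d,m,n\ge2$,
then quantifier-free descriptions of the connected components of the sign cells of
$\cP$ can be computed with complexity $(sd)^{(m+n)^{O(1)}}$.
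\end{theorem}

\begin{proof}
All polynomials in the construction have degree $K^{O(1)}$ and involve at most
$m+n+4$ variables, so they have $K^{O(m+n+1)}$ monomials. The $\sigma_j$ are
obtained by expanding $\prod_i(1+TQ_i^2)$. If \eqref{eq:rule} is applied in order
of decreasing degree in the fiber variables, each monomial is replaced at most once
in the computation of a row of $M$. Each of the $s+1$ determinants has size
$N\le K$. Berkowitz's division-free algorithm \cite{Berkowitz} computes it with
$N^{O(1)}$ ring operations on polynomials of degree $K^{O(1)}$. This proves the
first statement.

For the second we use, as \cite{Basu} does, the following known result
\cite[Chapter 16]{BPR}: the connected components of all sign cells of $s'$
polynomials of degree at most $d'$ in $n$ variables can be described with
complexity $(s'd')^{n^{O(1)}}$. Apply it to $\cP$ together with the equation of the
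sphere.
\end{proof}

The result quoted in the last paragraph serves only to list the components. It is
not used in Theorems \ref{thm:main} and \ref{thm:image}.

\begin{remark}[Non-compact fibers]
Theorem \ref{thm:image} also holds for $R\pi_!$ and $\pi:\R^m\times B\to B$, with
$(s,d)$ replaced by $(s+1,2d)$. Identify $\R^m$ with $\Sp^m\setminus\{Y_0=1\}$ by
stereographic projection, and extend $\cF$ by zero. The extension is adapted to the
family consisting of $1-Y_0$ and the polynomials
\[
(1-Y_0)^d\,Q\Bigl(\frac{Y_1}{1-Y_0},\dots,\frac{Y_m}{1-Y_0},X\Bigr),\qquad Q\in\cQ,
\]
and its direct image is $R\pi_!\cF$. This settles the case of $R\pi_!$ in the
extension suggested in \cite[Remark 4.22]{Basu}.
\end{remark}

\section{Conclusion and further questions}\label{sec:conclusion}
We have derived the singly exponential bound for $\ShPH$ from one determinant and
textbook topology. The number and degrees of the eliminating polynomials are at
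most $(2sd)^{O(m+1)}$, compared with $(sd)^{(m+n)^{O(1)}}$ in \cite{Basu}. The
argument works without change over any field of coefficients.

Like the algorithm in \cite{Basu}, ours finds a partition on which the direct
image is locally constant, but it does not compute the stalks. We have also not
treated $R\pi_*$ for non-proper projections, or Verdier duality. It would be
interesting to have equally explicit eliminating families for these functors.

\end{document}
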